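\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,fullpage,hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Col}{\mathbf{Col}}
\DeclareMathOperator{\G}{G}

\begin{document}
\title{Iwahori Whittaker Functions and Crystals in All Cartan Types}
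\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Iwahori Whittaker functions on metaplectic covers of an arbitrary split reductive group as finite sums over colored elements of the crystal $\B(\lambda+\rho)$. Each term is the Jacquet integral over an explicit cell, and its coefficient is a power of $q$ times a product of Gauss sums. This extends Naprienko's theorem for the general linear group.

Summing over the colors, we obtain a Tokuyama formula for the spherical Whittaker function in every Cartan type and for every degree of the cover. In type $D$ this proves a conjecture of Chinta and Gunnells, after a correction to their strictness condition which we show is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group over a non-archimedean local field, and let $\widetilde G$ be an $n$-fold metaplectic cover. The Whittaker functions of the unramified principal series of $\widetilde G$ are given by Jacquet integrals over a maximal unipotent subgroup $U$. We write $\phi_0(\lambda;z)$ for the integral attached to the spherical vector and $\phi_w(\lambda,w';z)$ for those attached to the Iwahori vectors. Definitions are collected in Appendix~\ref{app}.

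For $n=1$ the function $\phi_0$ is a character of the dual group times a deformed Weyl denominator \cite{CS80}. In type $A$, Tokuyama \cite{Tok88} wrote this product as a sum over Gelfand-Tsetlin patterns, that is, over the crystal $\B(\lambda+\rho)$. Brubaker, Bump, and Friedberg \cite{BBF11} and McNamara \cite{McN11} extended his formula to covers, with Gauss sums as weights.

The Iwahori functions of type $A$ were expressed by lattice models in \cite{BBBG19,BBBG20}. Naprienko \cite{Nap21} then computed them directly from the Jacquet integral. His main theorem writes $\phi_w(\lambda,w';z)$, for covers of $\mathrm{GL}_{r+1}$, as a sum over colored Lusztig data of $\B(\lambda+\rho)$.

Table~\ref{table} lists the crystal formulas known to us in the other types. For covers, the strongest is that of Friedberg and Zhang \cite{FZ15} for odd orthogonal groups. Chinta and Gunnells \cite{CG09} conjectured a formula in type $D$.

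\begin{table}[ht]
\begin{tabular}{ccc}
Type of $G$ & Spherical vector & Iwahori vectors\\ \hline
$A$ & \cite{Tok88,BBF11,McN11} & \cite{BBBG19,BBBG20,Nap21}\\
$B$ & \cite{HK02} ($n=1$), \cite{FZ15} & --\\
$C$ & \cite{FZ16} ($n=1$) & --\\
$D$ & conjectured in \cite{CG09} & --\\
$G_2$ & \cite{DF18,Les18} ($n=1$) & --\\
$F_4,E_6,E_7,E_8$ & -- & --\\[4pt]
\end{tabular}
\caption{Earlier formulas as sums over $\B(\lambda+\rho)$.}\label{table}
\end{table}

Formulas of other kinds exist in all types. There are averages over the Weyl group \cite{McN16} and recursions by Demazure-Lusztig operators \cite{BBL15,PP17,FFG26}. For $n=1$ the link with Macdonald polynomials gives sums over alcove walks, which Lenart and Sidoli \cite{LS21} related to Tokuyama's formula in type $A$. Saied \cite{Sai} found an alcove walk formula for covers in type $A$. These formulas are not sums over $\B(\lambda+\rho)$.

The goal of this paper is to remove the restriction to type $A$ from Naprienko's theorem. The cells of \cite{McN11,Nap21} are not suited to this: outside special cases, infinitely many of them can contribute \cite{BF15,Les18}. We use other cells, and proceed as follows.
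\begin{enumerate}
\item Decompose $U$ according to the way a long gallery folds. The gallery runs far in the direction of each fundamental coweight in turn.
\item Show that a cell contributes only if its folded gallery stays in the dominant chamber, and that each fold gives one Gauss sum.
\item Read an element of $\B(\lambda+\rho)$ from the folded gallery. The remaining information is the coloring.
\item For the spherical vector, sum over the colorings one turn at a time.
\end{enumerate}

We now state the results. A \emph{colored datum} $\cc$ is a sequence of $d\le|\Phi^+|$ affine walls together with a decreasing chain of Weyl group elements, its colors (Definition~\ref{def:datum}). It has a weight $\mu(\cc)$ and integer statistics $r_j,s_j$. Linear inequalities single out a finite set $\Col(\lambda+\rho,w,w')$ of such data. Each member is a coloring of an element $b(\cc)\in\B(\lambda+\rho)$ of weight $\lambda+\rho-\mu(\cc)$.

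\begin{theorem*}[Theorems \ref{thm:cells} and \ref{thm:main}]
Let $G$ be any split reductive group and $w,w'\in W$. There is a decomposition $U\cap\widetilde Bw_0wJ(w')^{-1}=\bigsqcup_\cc S_\cc$, independent of $\lambda$, such that the Jacquet integral over $S_\cc$ vanishes unless $\cc\in\Col(\lambda+\rho,w,w')$. The remaining cells give
\[
\phi_w(\lambda,w';z)=\sum_{b\in\B(\lambda+\rho)}z^{\lambda+\rho-\wt b}\sum_{b(\cc)=b}q^{-(\ell(w_0w)+\ell(w')-d)/2}\prod_{j=1}^d g(r_j,s_j).
\]
\end{theorem*}

Forgetting the colors leaves a \emph{pattern}, which is a tuple of dominant polygonal paths. If $G$ has no factor of type $G_2$, $F_4$, or $E_8$, the patterns can be taken to be exactly the elements of $\B(\lambda+\rho)$.

\begin{theorem*}[Theorem \ref{thm:spherical}]
For any split reductive $G$ and dominant $\lambda$,
\[
\phi_0(\lambda;z)=\sum_{P}z^{\mu(P)}\prod_{\text{turns of }P}\Gamma ,
\]
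where $P$ runs over the strict patterns of shape $\lambda+\rho$. The factor $\Gamma$ depends only on the two velocities at the turn, its time modulo $n$, and the walls of the dominant chamber that contain it.
\end{theorem*}

Proposition~\ref{prop:frames} gives $\Gamma$ in closed form for all classical types, $E_6$, and $E_7$. In type $D$ we recover the weights predicted in \cite{CG09} (Corollary~\ref{cor:D}). The conjecture as stated there holds in rank at most $4$. In rank $5$ it admits patterns that must be excluded (Example~\ref{ex:D5}).

\begin{remark}
The formulas hold in types $G_2$, $F_4$, and $E_8$, but are less tidy there. Several patterns can share a crystal element, and for the first path of a pattern we leave $\Gamma$ as an explicit finite sum. For Iwahori vectors in type $F_4$, some colored data are attached to the crystal only by a convention (rule (iii) in Section~\ref{sec:element}).
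\end{remark}

Several ideas come from earlier work. Positively folded galleries and their cells are due to Gaussent and Littelmann \cite{GL05} and to Parkinson, Ram, and Schwer \cite{PRS09}. Their use for the Jacquet integral was proposed by Mili\'cevi\'c and Brubaker \cite{MB13}. Our order on walls is a variant of the lexicographic orders of \cite{LP08}. Collecting galleries around a polygonal path follows the treatment of Hall-Littlewood polynomials in \cite{GL12}.

\section{Explicit cell decomposition}\label{sec:cells}

We use the notation of Appendix~\ref{app}. In particular, $A$ is the antidominant alcove, and the element $m=(\mu,\sigma)$ of the affine Weyl group acts by $x\mapsto\sigma x-\mu$ and has the lift $\dot m=\varpi^\mu\dot\sigma$. An alcove $Y$ has an Iwahori subgroup $J_Y=U_Y^+T_0U_Y$.

Number the simple roots $\alpha_1,\dots,\alpha_r$, and let $\omega_1,\dots,\omega_r$ be the fundamental coweights. Let $\Phi_i$ be the root system generated by $\alpha_i,\dots,\alpha_r$, and $W_i$ its Weyl group.

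Fix $w,w'\in W$ and put $Y_0=w_0wA$. Choose $p\in Y_0$ such that the $\pr{\alpha_l}{p}$ are linearly independent over $\mathbb Q$ and $|\pr{\beta}{p}|<1/100$ for all roots $\beta$. For $\beta\in\Phi^+$ and $k\in\Z$, write $(\beta,k)$ for the wall $\pr{\beta}{\cdot}=k$ and $s_{\beta,k}$ for its reflection. The wall is \emph{above $p$} if $k>\pr{\beta}{p}$, and then $k\ge0$. Its \emph{row} is the least $i$ with $\pr{\beta}{\omega_i}>0$. Its \emph{time} is
\[
\frac{k-\pr{\beta}{p}}{\pr{\beta}{\omega_i}},
\]
the moment when the ray $p+t\omega_i$ meets it. We order the walls above $p$ first by row and then by time. This is a total order, and it does not change if $p$ is shrunk towards $0$.

\begin{definition}\label{def:datum}
A \emph{$(w,w')$-colored datum} $\cc$ is an increasing sequence $(\beta_1,k_1),\dots,(\beta_d,k_d)$ of walls above $p$, called \emph{folds}, such that the \emph{colors}
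\[
\sigma_0=w'(w_0w)^{-1},\qquad \sigma_j=\sigma_{j-1}s_{\beta_j}
\]
satisfy $\gamma_j:=\sigma_j\beta_j\in\Phi^+$ for all $j$, and $\sigma_d=1$. Put $\mu_j=k_1\gamma_1^\vee+\dots+k_j\gamma_j^\vee$ and $m_j=(\mu_j,\sigma_j)$, so that $m_j=m_{j-1}s_{\beta_j,k_j}$. The \emph{weight} of $\cc$ is $\mu(\cc)=\mu_d$.
\end{definition}

The colors decrease in length, so $d\le|\Phi^+|$. Since $\sigma_d=1$, all colors reached after the folds of rows $1,\dots,i-1$ lie in $W_i$.

The next lemma is the rank one folding identity used in \cite{PRS09}, with the cocycle included.

\begin{lemma}\label{lem:rankone}
Let $Y,Y'$ be adjacent alcoves with $\pr{\beta}{Y}<k<\pr{\beta}{Y'}$, where $\beta\in\Phi^+$. Then
\[
U^+_{Y'}=\bigsqcup_{c\in\OO/\varpi\OO}e_\beta(c\varpi^{-k})U_Y^+,\qquad J_{Y'}J_Y=U^+_{Y'}J_Y.
\]
Let $m'=(\mu',\sigma')$ and $m=m's_{\beta,k}$.
\begin{enumerate}
\item[(a)] If $\sigma'\beta<0$, then $\dot m'e_\beta(c\varpi^{-k})\in U_{m'Y'}\dot m'$ for all $c\in\OO$.
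\item[(b)] If $\gamma=\sigma'\beta>0$, then for $c\in\OO^\times$, with a sign independent of $c$,
\[
\dot m'e_\beta(c^{-1}\varpi^{-k})\in(\varpi,c)^{-kQ_\beta}\,e_{-\gamma}\bigl(\pm c\varpi^{k-\pr{\gamma}{\mu'}}\bigr)\,\dot mJ_Y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions and (a) follow from the definitions, since $U_{Y'}\subset U_Y$. For (b) put $x=c^{-1}\varpi^{-k}$. By \eqref{eq:relations},
\[
e_\beta(x)=e_{-\beta}(x^{-1})\,w_\beta(x)\,e_{-\beta}(x^{-1}),\qquad
w_\beta(x)=(\varpi,c)^{-kQ_\beta}\,\varpi^{-k\beta^\vee}h_\beta(c^{-1})\,w_\beta(1).
\]
The right factor $e_{-\beta}(x^{-1})$ lies in $J_Y$. Move the left one across $\dot m'$, and use that $\dot m'\varpi^{-k\beta^\vee}w_\beta(1)\in\dot mT_0$.
\end{proof}

Put $m_0=(0,\sigma_0)$. By \eqref{eq:positive}, the set $U\cap\widetilde Bw_0wJ(w')^{-1}$ is the disjoint union over $\mu\ge0$ of the sets
\[
X_\mu=\{u\in U\mid u\dot m_0\in Z_n\varpi^\mu U^+J_{Y_0}\}.
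\]
For each $\mu$ fix an integer $M$, large in terms of $\mu$ and $\Phi$ only. The \emph{guide} is the broken line that starts at $p$ and has successive legs $M\omega_1,\dots,M\omega_r$. It passes through a gallery $Y_0,\dots,Y_R$, and each step $Y_{a-1},Y_a$ is as in Lemma~\ref{lem:rankone}. In particular the groups $U^+_{Y_a}$ increase.

For $u\in X_\mu$ write $u\dot m_0\in Z_n\varpi^\mu xJ_{Y_0}$. Here $x\in U^+$ is unique modulo $U^+_{Y_0}$. The \emph{itinerary} $m^{(0)}=m_0,m^{(1)},\dots,m^{(R)}$ of $u$ is defined by
\[
\varpi^\mu x\in Z_nU\dot m^{(a)}J_{Y_a}.
\]

\begin{theorem}\label{thm:cells}
The walls at which the itinerary of $u\in X_\mu$ changes form a colored datum $\cc(u)$ of weight $\mu$, and the successive values of the itinerary are $m_0,\dots,m_d$. Hence, with $S_\cc=\{u\mid\cc(u)=\cc\}$,
\[
U\cap\widetilde Bw_0wJ(w')^{-1}=\bigsqcup_\cc S_\cc .
\]
\end{theorem}

\begin{proof}
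Suppose the itinerary changes from $m$ to $m'=(\mu',\sigma')$ at $(\beta,k)$. By Lemma~\ref{lem:rankone} we have $m'=ms_{\beta,k}$ and $\gamma=\sigma'\beta>0$. Therefore $m^{(R)}=(\xi,\sigma)$, where $\xi\ge0$ is the sum of the corresponding vectors $k\gamma^\vee$.

Let $y$ be the vertex of $Y_R$ in the coroot lattice. Then $J_{Y_R}\subset Z_n\varpi^{-y}K\varpi^y$, so $\varpi^\mu x\varpi^{-y}\in Z_nU\varpi^{\xi-\sigma y}K$. By \eqref{eq:positive}, $\mu-y\ge\xi-\sigma y$, and so $y-\sigma y\le\mu$. The point $y$ is at bounded distance from $M\rho$. For large $M$ this forces $\sigma=1$.

Now $\varpi^\mu x\in Z_nU\varpi^\xi T_0U^+_{Y_R}$, and uniqueness of the Gauss decomposition gives
\begin{equation}\label{eq:end}
\xi=\mu,\qquad x\in U^+_{Y_R}.
\end{equation}
Thus every wall at which the itinerary changes has $k\le\hgt\mu<M-1$. The guide crosses such a wall on the leg given by its row, at its time. So these walls occur in increasing order.
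\end{proof}

In the same way, every colored datum of weight $\mu$ determines a sequence $m^{(0)},\dots,m^{(R)}$, which we call its itinerary.

\section{Colored data and patterns}\label{sec:data}

Let $\lambda$ be a coweight and put $\Lambda=\lambda+\rho$.

\subsection{Dominant colored data}
For a colored datum $\cc$, let $m(i,t)$ be the element $m_j$ reached after all folds of rows less than $i$ and all folds of row $i$ with time at most $t$. Then
\[
\pi_i^p(t)=\Lambda+m(i,t)(p+t\omega_i),\qquad t\ge0,
\]
is a continuous polygonal path.

\begin{definition}
The set $\Col(\Lambda,w,w')$ consists of the colored data for which each $\pi_i^p$ is $\Phi_i$-dominant. That is, $\pr{\alpha_l}{\pi_i^p(t)}\ge0$ for all $l\ge i$ and $t\ge0$. The statistics of $\cc$ are
\[
r_j=k_jQ_{\beta_j},\qquad
s_j=\begin{cases}\pr{\gamma_j}{\lambda-\mu_{j-1}}-k_j,&\text{if $\gamma_j$ is simple},\\ 0,&\text{otherwise},\end{cases}
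\]
and its \emph{contribution} is
\begin{equation}\label{eq:G}
\G(\cc)=q^{-(\ell(w_0w)+\ell(w')-d)/2}\prod_{j=1}^dg(r_j,s_j).
\end{equation}
\end{definition}

It suffices to test dominance at $t=0$ and at the folds. At the $j$-th fold the path pairs with $\gamma_j$ to $\pr{\gamma_j}{\Lambda-\mu_{j-1}}-k_j$. So dominance implies
\begin{equation}\label{eq:bound}
0\le k_j\le\pr{\gamma_j}{\Lambda-\mu_{j-1}}.
\end{equation}
Hence $\Col(\Lambda,w,w')$ is finite. It is empty unless $\Lambda$ is dominant. We have $s_j\ge-1$, with equality exactly when the fold lies on a wall of the dominant chamber.

\subsection{Patterns}
When we discuss row $i$, we pair only with roots of $\Phi_i$. So we may replace $\omega_i$ by its projection $\omega$ to the span of $\Phi_i^\vee$, which is a fundamental coweight of an irreducible component of $\Phi_i$.

From now on we number the simple roots so that in each row $\omega$ is either minuscule or equal to $\theta^\vee$, where $\theta$ is the highest root of the component. In types $A,B,C,D,E_6,E_7$ every $\omega$ can be taken minuscule. In types $G_2,F_4,E_8$ we start with $\omega=\theta^\vee$, which leaves $A_1,C_3,E_7$. In type $C$ the choice $\omega=\theta^\vee$ is also allowed.

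Give $W_i\omega$ the Bruhat order, generated by $\tau<s_\gamma\tau$ for $\gamma\in\Phi_i^+$ with $\pr{\gamma}{\tau}<0$. Its largest element is $\omega$. A \emph{letter} is one of the following motions of unit duration.
\begin{itemize}
\item The letter $\tau\in W_i\omega$ moves with velocity $\tau$.
\item If $\omega=\theta^\vee$, there is also a \emph{zero letter} $0_\gamma$ for each long positive root $\gamma$ of the component. It moves with velocity $-\gamma^\vee$ for time $\frac12$, and then with velocity $\gamma^\vee$.
\end{itemize}

\begin{definition}
A \emph{row} is an infinite sequence of letters, almost all equal to $\omega$, along which the velocity weakly increases. Its weight is the sum of $\omega-\tau$ over its letters $\tau$, where a zero letter counts as $\tau=0$. A \emph{pattern} $P$ has one row for each $i$, and $\mu(P)$ is the sum of their weights.

Let $\Lambda_i$ be $\Lambda$ minus the weights of rows $1,\dots,i-1$, and let $\pi_i$ be the path that starts at $\Lambda_i$ and follows row $i$. The pattern has \emph{shape} $\Lambda$ if each $\pi_i$ is $\Phi_i$-dominant. It is \emph{standard} if $\gamma$ is simple in each zero letter $0_\gamma$. It is \emph{strict} if $\Lambda$ is strictly dominant and no segment of any $\pi_i$ lies in a wall of the $\Phi_i$-dominant chamber.
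\end{definition}

In a strict pattern each $\Lambda_i$ is strictly $\Phi_i$-dominant, as one sees from the final ray of $\pi_{i-1}$. In type $A$, with a suitable numbering, the multiplicities of the letters are the Lusztig data of \cite{McN11,Nap21}.

\begin{lemma}\label{lem:pattern}
Let $\cc\in\Col(\Lambda,w,w')$. As $p$ shrinks to $0$, the paths $\pi_i^p$ tend to the paths of a pattern $P(\cc)$ of shape $\Lambda$ and weight $\mu(\cc)$.
\end{lemma}

\begin{proof}
Shrinking $p$ does not change the $\Phi_i$-alcoves that $\pi_i^p$ visits, so the limit is dominant. A fold $(\beta,k)$ changes the velocity $\tau$ to $s_\gamma\tau$, where $\pr{\gamma}{\tau}=-\pr{\beta}{\omega}<0$. In the limit it occurs at time $k/\pr{\beta}{\omega}$. This is an integer unless $\omega=\theta^\vee$, $\beta=\theta$, and $k$ is odd. In that case the velocity changes from $-\gamma^\vee$ to $\gamma^\vee$, giving a zero letter. After the folds of row $i$ we are at some $m_j$ with $\sigma_j\in W_{i+1}$, and the path is $\Lambda-\mu_j+t\omega$. This gives the weights.
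\end{proof}

Let $\B(\Lambda)$ be the crystal of highest weight $\Lambda$ for the dual root system.

\begin{proposition}\label{prop:crystal}
For dominant $\Lambda$, the standard patterns of shape $\Lambda$ and weight $\mu$ are in bijection with the elements of $\B(\Lambda)$ of weight $\Lambda-\mu$.
\end{proposition}

\begin{proof}
By induction on $r$, it suffices to match the standard first rows of weight $\mu$ whose path is dominant with the $\Phi_2$-highest elements of $\B(\Lambda)$ of weight $\Lambda-\mu$.

A path on $[0,M]$ with velocities in $W\omega$ is an LS path of shape $M\omega$ if, at each time $t$ where it turns, the velocity rises by a chain of covers $\tau<s_\gamma\tau$ with $t\pr{\gamma}{\tau}\in\Z$. These paths, started at $0$, form the crystal $\B(M\omega)$, and $\varepsilon_l(\pi)=-\min_t\pr{\alpha_l}{\pi(t)}$ \cite{Lit94,Kas96}. For $t\in\Z$ the condition only says that the velocity increases. For $t\notin\Z$ it forces $t\in\frac12+\Z$ and $\tau=-\gamma^\vee$. The relation $-\gamma^\vee<\gamma^\vee$ is a cover exactly when $\gamma$ is simple, since a simple reflection lowering a non-simple $\gamma$ gives intermediate elements. So for large $M$ our rows are the elements of weight $M\omega-\mu$ in
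\[
\{b\in\B(M\omega)\mid\varepsilon_l(b)\le\pr{\alpha_l}{\Lambda}\text{ for all }l\}.
\]

For any dominant $\xi$, the crystal $\B(\xi)$ embeds in $\B(\infty)$, preserving the $\varepsilon_l$ and shifting weights by $-\xi$. The image is $\{b\mid\varepsilon_l(b^*)\le\pr{\alpha_l}{\xi}\text{ for all }l\}$, where $*$ is Kashiwara's weight-preserving involution \cite[\S8]{Kas95}. Hence, as in \cite{KT09}, the map $*$ identifies the displayed set with
\[
\{b\in\B(\Lambda)\mid\varepsilon_l(b)\le\pr{\alpha_l}{M\omega}\text{ for all }l\}.
\]
For large $M$ this is the set of $\Phi_2$-highest elements.
\end{proof}

\subsection{The crystal element of a colored datum}\label{sec:element}
If $P(\cc)$ is standard, let $b(\cc)$ be the corresponding element of $\B(\Lambda)$. This covers all cases when every $\omega$ is minuscule.

Otherwise some row contains $0_\gamma$ with $\gamma$ not simple. A row has at most one zero letter. Let it start and end at $\nu$. Let $-\eta^\vee$ be the previous letter, with $\eta=\theta$ if there is none, and let $\eta'^\vee$ be the next. Thus $\gamma^\vee\le\eta^\vee,\eta'^\vee$.
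\begin{enumerate}
\item[(i)] If some long simple root $\alpha$ has $\alpha^\vee\le\eta^\vee,\eta'^\vee$ and $\pr{\alpha}{\nu}\ge1$, replace $0_\gamma$ by $0_\alpha$ for the first such $\alpha$.
\item[(ii)] If (i) does not apply and the type is $G_2$, replace the two letters $0_\gamma,\eta'^\vee$ by $\alpha^\vee,\gamma^\vee$, where $\alpha$ is the long simple root.
\end{enumerate}

\begin{lemma}\label{lem:standardize}
Both rules preserve shape and weight. One of them applies to every non-standard row in types $G_2$ and $E_8$, and to every non-standard row of a strict pattern in any type.
\end{lemma}

\begin{proof}
Rule (i) clearly preserves shape and weight.

We first claim that if a long simple root $\alpha$ occurs in a long positive root $\xi$, then $\alpha^\vee\le\xi^\vee$. If $\pr{\alpha}{\xi^\vee}>0$ and $\xi\ne\alpha$, use the reflection in $\xi-\alpha$. In general, lower $\xi$ to a simple root by simple reflections. Some root on the way pairs positively with $\alpha$, and the claim follows. The same descent shows that some long simple root occurs in $\xi$.

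Suppose (i) does not apply. By the claim, every long simple $\alpha$ occurring in $\gamma$ has $\pr{\alpha}{\nu}=0$. Since $\nu-\gamma^\vee/2$ is dominant, it also has $\pr{\alpha}{\gamma^\vee}\le0$. This is impossible when all roots are long, as in $E_8$.

In $G_2$ it forces $\gamma=\theta-\alpha$. Dominance of $\nu+\eta'^\vee$ then gives $\eta'=\theta$, so $\eta'^\vee=\alpha^\vee+\gamma^\vee$. The short simple root pairs to $1$ with $\gamma^\vee$, hence positively with $\nu$. So $\nu+\alpha^\vee$ is dominant, and (ii) preserves shape and weight.

Now let the pattern be strict, and fix $\alpha$ as above. Then $\nu$ is not the starting point of the row, and $\pr{\alpha}{\eta^\vee}>0$, $\pr{\alpha}{\eta'^\vee}>0$ with $\eta,\eta'\ne\alpha$. This is impossible in type $C$, where distinct long positive roots are orthogonal. In $F_4$, let $\alpha'$ be the other long simple root. Distinct long positive roots not involving $\alpha'$ are orthogonal, so $\alpha'$ occurs in $\eta$ and $\eta'$. As (i) does not apply, $\pr{\alpha'}{\nu}=0$, and so $\pr{\alpha'}{\eta^\vee}>0$. Thus $\eta=\alpha+\alpha'$. Then $\gamma=\eta$, contradicting $\pr{\alpha}{\gamma^\vee}\le0$.
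\end{proof}

If the rules make $P=P(\cc)$ standard, let $b(\cc)=b(P)$ be the resulting element. The remaining case arises only in type $F_4$, provided minuscule coweights are used where possible.
\begin{enumerate}
\item[(iii)] In that case put $b(\cc)=\tilde f_{\gamma_d}^{k_d}\cdots\tilde f_{\gamma_1}^{k_1}b_\Lambda$, where $b_\Lambda$ is the highest element. Here $\tilde f_\gamma=v\tilde f_lv^{-1}$ for a fixed expression $\gamma=v\alpha_l$, using the action of $W$ on the crystal.
\end{enumerate}
This element is non-zero by \eqref{eq:bound}, because $\tilde f_l^kb\ne0$ for $0\le k\le\pr{\alpha_l}{\wt b}$. In all cases $\wt b(\cc)=\Lambda-\mu(\cc)$.

\section{Computing the Iwahori Whittaker functions}\label{sec:iwahori}

Call an alcove $Y$ \emph{allowed} if $\Lambda+Y$ lies in the dominant chamber. The group $U_Y$ meets the root subgroup of $-\alpha_l$ in $e_{-\alpha_l}(\varpi^h\OO)$ with $h=\lceil\pr{\alpha_l}{Y}\rceil$. So $\psi_\lambda$ is trivial on $U_Y$ if and only if $Y$ is allowed.

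If $mY$ is allowed, define a function supported on $Z_nU\dot mJ_Y$ by
\[
\Psi_{Y,m}(\zeta u\dot mj)=\zeta^{-1}\psi_\lambda(u).
\]
Otherwise put $\Psi_{Y,m}=0$. Suppose $\Psi$ is right $J_Y$-invariant and transforms in this way under $Z_nU$. Then $\Psi(\dot m)=0$ when $mY$ is not allowed, and $\Psi=\sum_m\Psi(\dot m)\Psi_{Y,m}$.

\begin{lemma}\label{lem:average}
Let $Y,Y'$ be as in Lemma~\ref{lem:rankone}, and put $\Av\Psi(g)=\sum_{x\in U^+_{Y'}/U^+_Y}\Psi(gx)$. Let $m=(\mu,\sigma)$ with $mY$ allowed. Then
\[
\Av\Psi_{Y,m}=\begin{cases}\Psi_{Y',m},&\text{if }\sigma\beta>0,\\
q\,\Psi_{Y',m}+q\,g(kQ_\beta,s)\,\Psi_{Y',ms_{\beta,k}},&\text{if }\sigma\beta=-\gamma<0,\end{cases}
\]
where $s=\pr{\gamma}{\lambda-\mu}-k$ if $\gamma$ is simple, and $s=0$ otherwise.
\end{lemma}

\begin{proof}
The sum runs over $J_{Y'}J_Y/J_Y$, so $\Av\Psi_{Y,m}$ is right $J_{Y'}$-invariant. We evaluate it at $\dot m'$, where $m'=(\mu',\sigma')$ and $m'Y'$ is allowed.

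If $\sigma'\beta<0$, then by Lemma~\ref{lem:rankone}(a) all $q$ terms equal $\delta_{m,m'}$. If $\gamma=\sigma'\beta>0$, the term $x=1$ gives $\delta_{m,m'}$. By Lemma~\ref{lem:rankone}(b), the other terms vanish unless $m'=ms_{\beta,k}$. In that case $\mu'=\mu+k\gamma^\vee$, and they add up to
\[
\sum_{c\in(\OO/\varpi\OO)^\times}(\varpi,c)^{kQ_\beta}\,\psi_\lambda\bigl(e_{-\gamma}(\pm c\varpi^{-k-\pr{\gamma}{\mu}})\bigr)=q\,g(kQ_\beta,s).
\]
Here $s\ge-1$ because $mY$ is allowed, and the sign is harmless because $(\varpi,-1)=1$.
\end{proof}

\begin{lemma}\label{lem:allowed}
A colored datum $\cc$ of weight $\mu$ lies in $\Col(\Lambda,w,w')$ if and only if all alcoves $m^{(a)}Y_a$ of its itinerary are allowed.
\end{lemma}

\begin{proof}
Either condition implies that $\Lambda$ is dominant. The alcoves are allowed exactly when the folded guide, shifted by $\Lambda$, is dominant. Since $W_i$ fixes $\omega_1,\dots,\omega_{i-1}$, its $i$-th leg is
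\[
\pi_i^p(t)+M(\omega_1+\dots+\omega_{i-1}),\qquad0\le t\le M.
\]
After time $\hgt\mu+1$ the path $\pi_i^p$ has velocity $\omega_i$. So the conditions given by the $\alpha_l$ with $l\ge i$ are those defining $\Col(\Lambda,w,w')$. For $l<i$, the number $\pr{\alpha_l}{\pi_i^p(t)-\Lambda}$ is bounded in terms of $\mu$. These conditions hold because $M$ is large.
\end{proof}

\begin{theorem}[Evaluation in all types]\label{thm:main}
For every coweight $\lambda$ and every $(w,w')$-colored datum $\cc$,
\[
\int_{S_\cc}f_w(u\dot w')\psi_\lambda(u)\,du=\begin{cases}\G(\cc)\,z^{\mu(\cc)},&\text{if }\cc\in\Col(\lambda+\rho,w,w'),\\0,&\text{otherwise}.\end{cases}
\]
Consequently $\phi_w(\lambda,w';z)=0$ unless $\lambda+\rho$ is dominant, and in that case
\[
\phi_w(\lambda,w';z)=\sum_{\cc\in\Col(\lambda+\rho,w,w')}\G(\cc)\,z^{\mu(\cc)}
=\sum_{b\in\B(\lambda+\rho)}z^{\lambda+\rho-\wt b}\sum_{b(\cc)=b}\G(\cc).
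\]
\end{theorem}

\begin{proof}
Let $\mu=\mu(\cc)$, and note that $m_0Y_0=w'A$. Both $S_\cc$ and $f_w(u\dot w')$ are right invariant under $U_{w'A}$, which has volume $q^{-\ell(w')}$. If $w'A$ is not allowed, the integral vanishes, as claimed. Assume that it is allowed.

If $u\dot m_0\in\zeta\varpi^\mu xJ_{Y_0}$, then $f_w(u\dot w')\psi_\lambda(u)=q^{-\hgt\mu}z^\mu\,\Psi_{Y_0,m_0}(\varpi^\mu x)$. The cosets $uU_{w'A}$ and $xU^+_{Y_0}$ determine each other. So the integral equals
\begin{equation}\label{eq:count}
q^{-\hgt\mu-\ell(w')}z^\mu\sum_{x\in U^+/U^+_{Y_0}}(\Psi_{Y_0,m_0}\,\chi_1\cdots\chi_R)(\varpi^\mu x),
\end{equation}
where $\chi_a$ is the characteristic function of $Z_nU\dot m^{(a)}J_{Y_a}$. The sum is finite by \eqref{eq:end}.

The functions $\chi_a,\dots,\chi_R$ are right $U^+_{Y_a}$-invariant. We may therefore sum over $U^+_{Y_a}/U^+_{Y_{a-1}}$ for $a=1,\dots,R$ in turn. Each time we apply Lemma~\ref{lem:average}, and $\chi_a$ selects the term $\Psi_{Y_a,m^{(a)}}$. If some $m^{(a)}Y_a$ is not allowed, we get $0$. By Lemma~\ref{lem:allowed} this happens exactly when $\cc\notin\Col(\Lambda,w,w')$. Otherwise the last sum is $1$ by \eqref{eq:end}, and the sum in \eqref{eq:count} equals $q^{D+d}\prod_jg(r_j,s_j)$. Here $D$ is the number of steps without a fold at which $\sigma\beta<0$.

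It remains to find $D$. Put
\[
\lev(Y)=\sum_{\beta>0}\lceil\pr{\beta}{Y}\rceil,\qquad H(Y,m)=\lev(Y)-\lev(mY).
\]
Along the itinerary, $H$ increases by $2$ at each of the $D$ steps and by $1$ at each fold. It is constant at the other steps. It starts at $\ell(w_0w)-\ell(w')$ and ends at $2\hgt\mu$. Hence
\[
D+d-\hgt\mu-\ell(w')=\tfrac12\bigl(d-\ell(w_0w)-\ell(w')\bigr),
\]
which is the exponent in \eqref{eq:G}. Summing over the cells of Theorem~\ref{thm:cells} finishes the proof.
\end{proof}

\section{Computing the spherical Whittaker function}\label{sec:spherical}

In this section $\lambda$ is dominant and $w=1$. Then $p$ is dominant, and all folds have $k\ge1$.

\subsection{Summing over the colors}
Let $\Psi_K$ be the function supported on $Z_nUK$ that equals $\zeta^{-1}\psi_\lambda(u)$ on $\zeta uK$. As in \eqref{eq:count}, the coefficient of $z^\mu$ in $\phi_0$ is $q^{-\hgt\mu}\sum_{x\in U^+/U^+(\OO)}\Psi_K(\varpi^\mu x)$. We have $U^+(\OO)=U^+_{Y_0}$, and $\Psi_K=\sum_{\sigma\in W}\Psi_{Y_0,(0,\sigma)}$ by the Bruhat decomposition. Hence $\phi_0=\sum_{w'}q^{\ell(w')}\phi_1(\lambda,w';z)$. Since $\ell(\sigma_0)=\ell(w_0)-\ell(w')$, Theorem~\ref{thm:main} gives
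\begin{equation}\label{eq:colorsum}
\phi_0(\lambda;z)=\sum_{w'\in W}\ \sum_{\cc\in\Col(\Lambda,1,w')}z^{\mu(\cc)}\prod_{j=1}^dq^{-\kappa_j}g(r_j,s_j),\qquad
\kappa_j=\frac{\ell(\sigma_{j-1})-\ell(\sigma_j)-1}{2}.
\end{equation}

A \emph{turn} of a pattern is a time $t>0$ at which some $\pi_i$ changes its velocity, say from $\tau$ to $\tau'$. Put $\nu=\pi_i(t)$. For $\gamma\in\Phi_i^+$ let $s(\gamma)=\pr{\gamma}{\nu}-1$ if $\gamma$ is simple, and $s(\gamma)=0$ otherwise.

Choose $\sigma'\in W_i$ with $\sigma'\omega=\tau'$. A \emph{coloring of the turn} ending in $\sigma'$ is an increasing sequence of walls $(\beta_1,k_1),\dots,(\beta_d,k_d)$ of row $i$ with $k_j=t\pr{\beta_j}{\omega}$. Its colors are $\sigma_d=\sigma'$ and $\sigma_{j-1}=\sigma_js_{\beta_j}$, and we require:
\begin{itemize}
\item $\gamma_j=\sigma_j\beta_j$ is positive for all $j$, and $\sigma_0\omega=\tau$;
\item the path $\nu+\sigma(p+(t'-t)\omega)$ is $\Phi_i$-dominant for $|t'-t|\le\frac14$, where $\sigma$ is the color in force at time $t'$.
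\end{itemize}
With $\kappa_j$ as in \eqref{eq:colorsum}, put
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{\text{colorings}}\ \prod_{j=1}^dq^{-\kappa_j}g\bigl(k_jQ_{\beta_j},s(\gamma_j)\bigr).
\end{equation}
This depends on $t$ only modulo $n$, and on $\nu$ only through the simple roots that vanish at $\nu$.

\begin{lemma}\label{lem:local}
Suppose the segment entering the turn does not lie in a wall of the dominant chamber. Then $\Gamma$ is independent of $\sigma'$. If the segment leaving the turn lies in such a wall, then $\Gamma=0$.
\end{lemma}

\begin{proof}
Passing to the group with root system $\Phi_i$, we may assume $i=1$. The vector $t\tau-\nu+\Lambda$ lies in the coroot lattice. So the elements $m=(\mu,\sigma)$ with $\sigma\omega=\tau$ and $\Lambda+m(t\omega)=\nu$ form a coset $C=mW_2$. Define $C'$ in the same way from $\tau'$. Let $Y$ and $Y'$ be the alcoves containing $p+(t-\frac14)\omega$ and $p+(t+\frac14)\omega$. Let $L$ be the Levi subgroup with root system $\Phi_2$.

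Let $E$ be the facet containing $(t-\frac14)\omega$. The walls through $E$ are the $(\beta,0)$ with $\beta\in\Phi_2^+$. Hence the parahoric subgroup of $E$ is the product of $L(\OO)$ and its pro-unipotent radical. It therefore lifts to a subgroup $K_E\subset\widetilde G$ containing $L(\OO)$ and $J_Y$, and
\[
U\dot mK_E=\bigsqcup_{v\in W_2}U\dot m\dot vJ_Y.
\]
By hypothesis $\Lambda+mE$ lies in the open dominant chamber, so $\psi_\lambda$ is trivial on $U\cap\dot mK_E\dot m^{-1}$. Thus $\Theta=\sum_{m\in C}\Psi_{Y,m}$ is right $K_E$-invariant.

Put $\Theta'(g)=\sum_{x\in U^+_{Y'}/U^+_Y}\Theta(gx)$. In this sum we may replace $U^+_{Y'}$ and $U^+_Y$ by their intersections with the unipotent radical of $LU^+$. Both intersections are normalized by $L(\OO)$. So $\Theta'$ is right $L(\OO)$-invariant, and $\Theta'(\dot m')$ is the same for all $m'=(\mu',\sigma')\in C'$.

By Lemma~\ref{lem:average}, $\Theta'(\dot m')$ is the sum of $q^{D+d}\prod_jg(k_jQ_{\beta_j},s(\gamma_j))$ over the colorings ending in $\sigma'$. Here $2D+d=H(Y',m')-H(Y,m)$, where $m\in C$ is the start of the coloring.

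Multiplying $m$ on the right by a simple reflection of $W_2$ changes $H(Y,m)$ and $\ell(\sigma)$ by the same amount $\pm1$. So $H(Y,m)-\ell(\sigma)$ is constant on $C$, and the same holds on $C'$. It follows that $D+d+\sum_j\kappa_j$ is a constant $c$, and $\Theta'(\dot m')=q^c\,\Gamma$. This proves the first claim. If the leaving segment lies in a wall of the chamber, then $m'Y'$ is not allowed for some $m'\in C'$, and $\Theta'(\dot m')=0$.
\end{proof}

\begin{theorem}[Tokuyama formula in all types]\label{thm:spherical}
For a strict pattern $P$, let $\Gamma(P)$ be the product of the factors \eqref{eq:Gamma} over its turns. Then, with $P$ running over the strict patterns of shape $\lambda+\rho$,
\[
\phi_0(\lambda;z)=\sum_P\Gamma(P)\,z^{\mu(P)}=\sum_{b\in\B(\lambda+\rho)}z^{\lambda+\rho-\wt b}\sum_{b(P)=b}\Gamma(P).
\]
If every $\omega$ is minuscule, the inner sum has at most one term.
\end{theorem}

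\begin{proof}
Fix a pattern $P$ of shape $\Lambda$. We sum the terms of \eqref{eq:colorsum} with $P(\cc)=P$, building $\cc$ from its beginning. Folds occur only at turns, since each fold increases the velocity. As long as no segment in a wall has been met, dominance away from the turns is automatic.

We claim that the total weight of the partial data with current color $\sigma$ is the product of the factors $\Gamma$ of the turns already passed. This is to hold for every $\sigma\in W_i$ such that $\sigma\omega$ is the current velocity. It holds at the start, because $\sigma_0=w'w_0$ is arbitrary. It survives each turn by Lemma~\ref{lem:local}. At the end of row $i$ it holds for all $\sigma\in W_{i+1}$, as needed to start row $i+1$.

For strict $P$ we obtain $\Gamma(P)$. If $P$ is not strict, its first segment in a wall begins at a turn, and that turn has $\Gamma=0$. Finally, $b(P)$ is defined for every strict $P$ by Lemma~\ref{lem:standardize}.
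\end{proof}

\subsection{Closed forms}
Consider a turn of a strict pattern, and write
\[
g_\delta=g\bigl(t\pr{\delta}{\tau'}Q_\delta,\,s(\delta)\bigr).
\]
A \emph{frame} is a set $S$ of mutually orthogonal roots $\delta\in\Phi_i^+$ such that each $t\pr{\delta}{\tau'}$ is a positive integer and $\tau=\tau'-\sum_{\delta\in S}\pr{\delta}{\tau'}\delta^\vee$. For classical types we use the usual orthonormal vectors $\epsilon_1,\dots,\epsilon_r$.

\begin{proposition}\label{prop:frames}
\leavevmode
\begin{enumerate}
\item Suppose the component is simply laced and $\omega$ is minuscule. Then
\[
\Gamma=\sum_{\text{frames }S}q^{-\kappa(S)}\prod_{\delta\in S}g_\delta.
\]
Here $\kappa(S)$ counts, over all pairs $\{\delta,\delta'\}\subset S$, the ways to write $\delta+\delta'$ as a sum of two positive roots, one of which is higher than both $\delta$ and $\delta'$.
\item Suppose the component has type $B_r$, $C_r$, or $D_r$, and $\omega=\epsilon_1$. If $\tau\ne-\tau'$, then $\Gamma=g_\delta$, where $\delta^\vee=\tau'-\tau$. If $\tau'=-\tau=\epsilon_a$, then
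\[
\Gamma=\sum_{j=a+1}^rq^{a+1-j}\,g_{\epsilon_a+\epsilon_j}\,g_{\epsilon_a-\epsilon_j}+q^{a-r}g_\delta,
\]
where $\delta$ is the positive root proportional to $\epsilon_a$. The last term is omitted in type $D$, and the sum over $j$ is omitted if $t\notin\Z$.
\end{enumerate}
\end{proposition}

With a suitable numbering, this covers every row except the first row of $G_2$, $F_4$, and $E_8$.

\begin{proof}
Take $\sigma'$ longest in its coset. Then a positive root $\eta\in\Phi_i$ has $\sigma'^{-1}\eta>0$ exactly when $\pr{\eta}{\tau'}>0$. Name each wall $(\beta,k)$ of the turn by $\delta=\sigma'\beta$. The names are the roots with $t\pr{\delta}{\tau'}\in\Z_{>0}$, and any two of them have non-negative inner product.

We read the turn backwards in time, that is, by increasing $\pr{\beta}{p}/\pr{\beta}{\omega}$. In case (1), if $\delta-\delta'$ is a positive root, then $\delta$ is met before $\delta'$. In types $B$ and $C$, each name is proportional to $\tau'-y$ with $y\in\{0,\pm\epsilon_j\}$ and $y\ne\pm\tau'$. The names are met by increasing $y$ in the order $-\epsilon_1<\dots<-\epsilon_r<0<\epsilon_r<\dots<\epsilon_1$.

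\emph{The folds form a frame.} Let the folds be $\delta_1,\delta_2,\dots$ in backward order. The root $\gamma$ of the $a$-th one is $s_{\delta_1}\cdots s_{\delta_{a-1}}\delta_a$. Suppose that $\delta_1,\dots,\delta_{a-1}$ are positive and mutually orthogonal. Then
\[
\gamma=\delta_a-\sum_{b<a}\pr{\delta_a}{\delta_b^\vee}\delta_b .
\]
If some $\pr{\delta_a}{\delta_b^\vee}$ is positive, then $s_{\delta_b}\delta_a<0$. Indeed, in case (1) this root is $\delta_a-\delta_b$. In types $B$ and $C$ it is a positive multiple of $y_b-y_a$ if $y_b\ne0$. If $y_b=0$, it is $-\tau'-y_a$ with $\tau',y_a>0$. Since $\gamma\le s_{\delta_b}\delta_a$, we get $\gamma<0$, which is excluded. So the conditions $\gamma_j>0$ and $\sigma_0\omega=\tau$ say exactly that the folds form a frame $S$, and then each $\gamma$ equals its $\delta$.

\emph{Dominance is automatic.} Let $\alpha$ be simple with $\pr{\alpha}{\nu}=0$. By strictness $\pr{\alpha}{\tau}<0<\pr{\alpha}{\tau'}$, and $\alpha$ is one of the names. Without folds, the $\alpha$-coordinate of the backward path is non-negative until $\alpha$ is met. Undoing a fold can only lower the $\alpha$-component of the velocity, so the same holds with folds. By the order described above, every $\delta\in S$ not orthogonal to $\alpha$ is met no later than $\alpha$. From then on the $\alpha$-component of the velocity is $\pr{\alpha}{\tau}<0$, so the coordinate grows as we go backwards.

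\emph{The exponents.} Suppose $\sigma^{-1}\delta>0$. Comparing inversion sets gives $\ell(s_\delta\sigma)-\ell(\sigma)=1+2\kappa$. Here $\kappa$ is the number of pairs $\{\eta,\bar\eta\}$ of distinct positive roots with $\bar\eta=-s_\delta\eta$ and $\sigma^{-1}\eta,\sigma^{-1}\bar\eta>0$. We apply this to $\delta=\delta_a$ and $\sigma=v\sigma'$, where $v=s_{\delta_1}\cdots s_{\delta_{a-1}}$.

In case (1) we have $\eta+\bar\eta=\delta_a$, and we may assume $\pr{\eta}{v\tau'}=1$ and $\pr{\bar\eta}{v\tau'}=0$. The pair counts exactly when $v\bar\eta<0$. Suppose it does, and put $\xi=v\eta=\delta_a-v\bar\eta$. Then $\xi$ is higher than $\delta_a$, and $\pr{\xi}{\tau'}=\pr{\xi}{\delta_a^\vee}=1$. Since $\pr{\xi}{s_{\delta_a}v\tau'}\ge-1$, we have $\sum_{b<a}\pr{\xi}{\delta_b^\vee}\le1$. Equality holds because $v\bar\eta\ne\bar\eta$. So $\eta=\xi-\delta_b$ for a unique $b<a$, and $\delta_a+\delta_b=\xi+\bar\eta$ is a decomposition counted by $\kappa(S)$. Conversely, given such a decomposition, the same inequality shows that $\xi$ is orthogonal to the other earlier folds. Hence the pair $\{\xi-\delta_b,\bar\eta\}$ counts. This proves (1), and with it (2) in type $D$.

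In types $B$ and $C$, the frames are the ones appearing in (2). For the first fold, a pair counts when both of its roots pair positively with $\tau'$. This happens only if $\delta_1$ is proportional to $\tau'=\epsilon_a$, for the $r-a$ pairs $\{\epsilon_a\pm\epsilon_j\}$ with $j>a$. A second fold occurs only with $\delta_1=\epsilon_a+\epsilon_j$ and $\delta_2=\epsilon_a-\epsilon_j$. Its pairs are $\{\epsilon_a-\epsilon_c,\epsilon_c-\epsilon_j\}$ with $a<c<j$. The reflection $s_{\delta_1}$ sends such a pair to $\{-\epsilon_j-\epsilon_c,\epsilon_a+\epsilon_c\}$, so all $j-a-1$ of them count.
\end{proof}

\subsection{The conjecture of Chinta and Gunnells}
Let $\Phi$ have type $D_r$ with Bourbaki's numbering, and let $Q_\alpha=1$. For $i\le r-2$, encode row $i$ by the entries
\[
a_i\ge\dots\ge a_{r-2}\ge\{a_{r-1},a_r\}\ge\bar a_{r-2}\ge\dots\ge\bar a_i\ge0.
\]
Here $a_j$, respectively $\bar a_j$, counts the letters $\tau$ for which $\alpha_j^\vee$ occurs at least once, respectively twice, in $\omega-\tau$. Both entries have \emph{label} $\alpha_j$. Rows $r-1$ and $r$ give one entry each.

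The pattern has shape $\Lambda$ exactly when $\pr{\alpha}{\pi_i(x)}\ge0$ for each entry $x$ of row $i$ with label $\alpha$. These are the inequalities of Littelmann's patterns \cite{Lit98} as recalled in \cite{CG09}. An entry is \emph{circled} if equality holds.

Join equal entries that are neighbors in the display. The two middle entries are not neighbors of each other. In the language of \cite{CG09}, a connected component containing both $a_j$ and $\bar a_j$ is a \emph{multiple leaner}. It is \emph{symmetric}, of length $l=r-j$, if these are its two ends.

\begin{corollary}\label{cor:D}
A pattern of shape $\lambda+\rho$ is strict if and only if it has no circled zero, and circled entries are joined to a right neighbor only inside symmetric multiple leaners. Moreover, $\phi_0(\lambda;z)=\sum_{P\text{ strict}}z^{\mu(P)}\prod_C\sigma(C)$. The product is over the components $C$ with entries $t>0$, and
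\[
\sigma(C)=\begin{cases}
g(t,-1),&\text{if $C$ is a single circled entry},\\
g(t,0)(1-q^{-l}),&\text{if $C$ is a symmetric multiple leaner without circles},\\
g(t,-1)g(t,0)q^{1-l},&\text{if $C$ is a symmetric multiple leaner with circled ends},\\
g(t,0),&\text{otherwise}.
\end{cases}
\]
\end{corollary}

\begin{proof}
The entries equal to $t>0$ list the simple coroots in $\tau'-\tau$ for the turn at time $t$. Among them, one with label $\alpha$ is joined to no right neighbor exactly when $\pr{\alpha}{\tau}=-1$. One with label $\alpha$ is joined to no left neighbor exactly when $\pr{\alpha}{\tau'}=1$. In a strict pattern there is no circled zero, and both conditions hold for the label of each circled entry. So that entry is isolated or is an end of a symmetric multiple leaner.

Conversely, suppose a segment lies in the wall of $\alpha=\alpha_j$. The paths leave this wall in row $j$ at the latest. At the time $t$ when they do so, $\pr{\alpha}{\tau'}=1$, and there is a circled entry $t$ with label $\alpha$. Either $t=0$, or $\pr{\alpha}{\tau}=0$. In the second case the entry is joined to a right neighbor. Its component is not a symmetric multiple leaner, since $\tau\ne-\tau'$.

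The weights come from Proposition~\ref{prop:frames}(2). A symmetric multiple leaner is a turn with $\tau'=-\tau=\epsilon_{r-l}$ and $l\ge2$. Its factor is
\[
g(t,0)\Bigl(g\bigl(t,s(\alpha_{r-l})\bigr)+g(t,0)(q^{-1}+\dots+q^{1-l})\Bigr),
\]
which simplifies as stated. The turn with $\tau'=-\tau=\epsilon_{r-1}$ gives the product of the factors of two isolated entries. Every other turn gives a single $g_\delta$.
\end{proof}

By \cite{McN16,PP17}, the function $\phi_0$ is, up to normalization, the local part of the multiple Dirichlet series considered in \cite{CG09}. So Corollary~\ref{cor:D} is Conjecture~1 of \cite{CG09} with one change. There, the exception in the strictness condition is granted to all multiple leaners, not only the symmetric ones.

By the proof above, the two conditions can differ only if a path runs along a wall and leaves it inside a non-symmetric multiple leaner. For $r\le4$ this would require the first segment of $\pi_1$ to lie in a wall, which is impossible. So the conjecture holds as stated for $r\le4$.

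\section{Examples}\label{sec:examples}

Write $g_a=g(a,-1)$ and $h_a=g(a,0)$. In the first two examples $G=\mathrm{Spin}_5$, with $\alpha_1=\epsilon_1-\epsilon_2$ and $\alpha_2=\epsilon_2$. We take $Q_{\alpha_1}=1$, $Q_{\alpha_2}=2$, and $\lambda=0$, so $\Lambda=(2,1)$. Put $x=z^{\alpha_1^\vee}$ and $y=z^{\alpha_2^\vee}$.

\begin{example}
Let $w=w'=1$. With $\theta=\epsilon_1+\epsilon_2$, the set $\Col(\rho,1,1)$ has four elements:
\[
\begin{array}{l|l}
\text{folds}&\G(\cc)z^{\mu(\cc)}\\ \hline
(\theta,1),(\alpha_1,1)&q^{-1}h_1g_1\,x^2y\\
(\epsilon_1,1),(\alpha_2,1)&q^{-1}h_2g_2\,x^2y^2\\
(\alpha_1,1),(\theta,2)&q^{-1}g_1h_2\,x^3y^2\\
(\alpha_1,1),(\epsilon_1,2),(\theta,3),(\alpha_2,1)&g_1g_4g_3g_2\,x^4y^3
\end{array}
\]
By Theorem~\ref{thm:main}, the sum of the right column is $\phi_1(0,1;z)$.
\end{example}

\begin{example}
For the spherical function, the second row contributes $F_1=1+g_2y$ if $\pr{\alpha_2}{\Lambda_2}=1$, and $F_2=1+h_2y+g_4y^2$ if $\pr{\alpha_2}{\Lambda_2}=2$. There are six strict first rows. Omitting the final letters $\epsilon_1$, they contribute as follows:
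\[
\begin{array}{l|l||l|l}
\varnothing&F_1&-\epsilon_2,\epsilon_2,\epsilon_2&g_2g_3\,x^3y\,F_2\\
\epsilon_2&g_1\,x\,F_2&-\epsilon_1&(h_1g_1+q^{-1}h_2)\,x^2y\,F_1\\
-\epsilon_2,\epsilon_2&g_2h_2\,x^2y\,F_1&-\epsilon_1,-\epsilon_2,\epsilon_2&g_1g_4g_3\,x^4y^2\,F_1
\end{array}
\]
For $n=1$ the sum is $(1-q^{-1}x)(1-q^{-1}y)(1-q^{-1}xy)(1-q^{-1}x^2y)$, in agreement with \cite{CS80}. For $n=2$ it is $(1+g_1x)(1+g_1xy)(1-q^{-1}y)(1-q^{-1}x^2y)$.
\end{example}

\begin{example}\label{ex:D5}
Take type $D_5$ and $\lambda=0$, so $\Lambda=(4,3,2,1,0)$. Let the first row be $-\epsilon_3,\epsilon_1,\epsilon_1,\dots$, let the second be $-\epsilon_2,\epsilon_3,\epsilon_2,\epsilon_2,\dots$, and let the others have weight zero. With circled entries underlined, the first two rows are
\[
(1,1,\underline1,1,1,\underline1,0,0),\qquad(\underline2,\underline1,1,1,\underline1,1).
\]
This pattern has weight $\epsilon_1+3\epsilon_2$. It is not strict, but \cite{CG09} admits it and gives it the contribution $g_1^2g_2\ne0$.

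It is the only such pattern of this weight. Indeed, the first row must have exactly one letter other than $\epsilon_1$. A wall can then be left inside a non-symmetric multiple leaner only at a turn from $-\epsilon_2$ to $\epsilon_3$ in the second row, on the wall of $\alpha_3$. So the first letter is $-\epsilon_3$ or $\epsilon_4$, and the weight determines the second row. With $\epsilon_4$ that row is not dominant. With $-\epsilon_3$ no weight is left for the other rows.

Hence the formula as stated in \cite{CG09} gives the wrong coefficient of $z^{\epsilon_1+3\epsilon_2}$ in type $D_5$, for every $n$.
\end{example}

\appendix
\section{Metaplectic groups and Whittaker integrals}\label{app}

The setting is that of \cite{Nap21}. For the facts below see \cite{BT72,McN11,McN12,Ste68}.

\subsection{The cover}
Let $F$ be a non-archimedean local field with ring of integers $\OO$, uniformizer $\varpi$, and residue field of order $q\equiv1\pmod{2n}$. Let $Z_n\subset\mathbb C^\times$ be the group of $n$-th roots of unity, and $(\cdot,\cdot)$ the Hilbert symbol with values in $Z_n$. It is trivial on $\OO^\times\times\OO^\times$, and $(x,-1)=(\varpi,\varpi)=1$.

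Our integrals involve only the subgroup generated by the root subgroups. So we may assume that $G$ is semisimple and simply connected, provided $\lambda$ ranges over the full coweight lattice. Let $\rho$ be the sum of the fundamental coweights. For $\mu$ in the coroot lattice, $\hgt\mu$ is the sum of its coordinates in the simple coroots, and $\mu\ge0$ means that these coordinates are non-negative.

The cover $\widetilde G$ is the central extension of $G(F)$ by $Z_n$ attached to a $W$-invariant integral quadratic form $Q$ on the coroot lattice. Put $Q_\alpha=Q(\alpha^\vee)$. The root subgroups lift canonically to groups $e_\alpha(F)$. The positive ones generate $U^+$, and the negative ones generate $U$. We have
\begin{equation}\label{eq:relations}
\begin{gathered}
w_\alpha(x):=e_\alpha(x)e_{-\alpha}(-x^{-1})e_\alpha(x)=w_{-\alpha}(-x^{-1}),\qquad h_\alpha(x):=w_\alpha(x)w_\alpha(1)^{-1},\\
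h_\alpha(x)h_\alpha(y)=(x,y)^{Q_\alpha}h_\alpha(xy).
\end{gathered}
\end{equation}
The cover splits over $K=G(\OO)$, and $K$ contains the $e_\alpha(\OO)$ and $T_0=T(\OO)$. Represent $\sigma\in W$ by a product $\dot\sigma$ of elements $w_\alpha(\pm1)$.

Because of the condition on $q$, the elements $h_\alpha(\varpi)$ commute, and
\[
w_\alpha(1)h_\beta(\varpi)w_\alpha(1)^{-1}=h_{s_\alpha\beta}(\varpi)=h_\beta(\varpi)h_\alpha(\varpi)^{-\pr{\alpha}{\beta^\vee}}.
\]
So there is a homomorphism $\mu\mapsto\varpi^\mu$ on the coroot lattice with $\varpi^{k\alpha^\vee}=h_\alpha(\varpi^k)$ and $\dot\sigma\varpi^\mu\dot\sigma^{-1}=\varpi^{\sigma\mu}$. The Iwasawa decomposition satisfies \cite[\S4]{McN11}
\begin{equation}\label{eq:positive}
U\subset\bigsqcup_{\mu\ge0}Z_nU^+\varpi^\mu K.
\end{equation}

\subsection{Iwahori subgroups}
The element $m=(\mu,\sigma)$ of the affine Weyl group acts on the real span of the coroots by $x\mapsto\sigma x-\mu$. Put $\dot m=\varpi^\mu\dot\sigma$.

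For an alcove $Y$, consider the groups $e_\beta(\varpi^{-k}\OO)$ with $\pr{\beta}{Y}>k$. Those with $\beta>0$ generate $U_Y^+$, and those with $\beta<0$ generate $U_Y$. The group $J_Y=U_Y^+T_0U_Y=U_YT_0U_Y^+$ maps isomorphically onto the Iwahori subgroup of $Y$. Indeed, the cover splits uniquely over the pro-unipotent radical of any parahoric subgroup, since $n$ is prime to $q$. We have
\[
\widetilde G=\bigsqcup_{\zeta\in Z_n,\ m}\zeta U\dot mJ_Y,\qquad U\cap\dot mJ_Y\dot m^{-1}=U_{mY},
\]
and likewise for $U^+$. Let $A$ be the alcove on which $-1<\pr{\beta}{\cdot}<0$ for all $\beta>0$. Then $J=J_A$ is the opposite Iwahori subgroup.

\subsection{The integrals}
Let $\psi$ be a character of $F$ with conductor $\OO$. Define the character $\psi_\lambda$ of $U$ by $\psi_\lambda(e_{-\alpha}(x))=\psi(\varpi^{\pr{\alpha}{\lambda}}x)$ for simple $\alpha$, and trivially on the other root subgroups. For $\zeta\in Z_n$, $x\in U^+$, $v\in W$, and $j\in J$, put
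\[
f_w(\zeta x\varpi^\mu\dot vj)=\begin{cases}\zeta\,q^{-\hgt\mu}z^\mu,&\text{if }v=w_0w,\\0,&\text{otherwise}.\end{cases}
\]
Its support is $\widetilde Bw_0wJ$, where $\widetilde B$ is the preimage of the Borel subgroup. With $U(\OO)$ of volume one, define
\[
\phi_w(\lambda,w';z)=\int_Uf_w(u\dot w')\psi_\lambda(u)\,du,\qquad\phi_0(\lambda;z)=\sum_{w\in W}\phi_w(\lambda,1;z).
\]
We compute these as power series in $z$. They converge absolutely when all $|z^{\alpha_l^\vee}|<1$. As explained in \cite[Appendix A]{Nap21}, they determine all values of the Iwahori Whittaker functions.

Finally, with $\OO$ of volume one, the Gauss sums are
\[
g(a,b)=\int_{\OO^\times}(\varpi,c)^a\psi(\varpi^bc)\,dc.
\]
Reversing the symbol, as in \cite{McN11,Nap21}, replaces $a$ by $-a$. If $n\mid a$, then $g(a,-1)=-q^{-1}$, and $g(a,b)=1-q^{-1}$ for $b\ge0$. If $n\nmid a$, then $g(a,-1)g(-a,-1)=q^{-1}$, and $g(a,b)=0$ for $b\ge0$.

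\begin{thebibliography}{BBBG20}
\bibitem[BBBG19]{BBBG19} B. Brubaker, V. Buciumas, D. Bump, H. Gustafsson, \emph{Colored vertex models and Iwahori Whittaker functions}, arXiv:1906.04140.
\bibitem[BBBG20]{BBBG20} B. Brubaker, V. Buciumas, D. Bump, H. Gustafsson, \emph{Metaplectic Iwahori Whittaker functions and supersymmetric lattice models}, arXiv:2012.15778.
\bibitem[BBF11]{BBF11} B. Brubaker, D. Bump, S. Friedberg, \emph{Weyl group multiple Dirichlet series, Eisenstein series and crystal bases}, Ann. of Math. 173 (2011).
\bibitem[BBL15]{BBL15} B. Brubaker, D. Bump, A. Licata, \emph{Whittaker functions and Demazure operators}, J. Number Theory 146 (2015).
\bibitem[BF15]{BF15} B. Brubaker, S. Friedberg, \emph{Whittaker coefficients of metaplectic Eisenstein series}, arXiv:1403.6055.
\bibitem[BT72]{BT72} F. Bruhat, J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).
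\bibitem[CG09]{CG09} G. Chinta, P. Gunnells, \emph{Littelmann patterns and Weyl group multiple Dirichlet series of type $D$}, arXiv:0909.4558.
\bibitem[CS80]{CS80} W. Casselman, J. Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compositio Math. 41 (1980).
\bibitem[DF18]{DF18} M. DeFranco, \emph{On a conjecture about an analogue of Tokuyama's theorem for $G_2$}, arXiv:1806.09515.
\bibitem[FFG26]{FFG26} C. Frechette, S. Friedberg, H. Gustafsson, \emph{Iwahori Whittaker functions for unramified quasi-split groups}, arXiv:2610.37614.
\bibitem[FZ15]{FZ15} S. Friedberg, L. Zhang, \emph{Eisenstein series on covers of odd orthogonal groups}, arXiv:1301.3026.
\bibitem[FZ16]{FZ16} S. Friedberg, L. Zhang, \emph{Tokuyama-type formulas for characters of type B}, Israel J. Math. 216 (2016).
\bibitem[GL05]{GL05} S. Gaussent, P. Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math. J. 127 (2005).
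\bibitem[GL12]{GL12} S. Gaussent, P. Littelmann, \emph{One-skeleton galleries, the path model and a generalization of Macdonald's formula for Hall-Littlewood polynomials}, arXiv:1004.0066.
\bibitem[HK02]{HK02} A. Hamel, R. King, \emph{Symplectic shifted tableaux and deformations of Weyl's denominator formula for $sp(2n)$}, J. Algebraic Combin. 16 (2002).
\bibitem[Kas95]{Kas95} M. Kashiwara, \emph{On crystal bases}, CMS Conf. Proc. 16 (1995).
\bibitem[Kas96]{Kas96} M. Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math. 194 (1996).
\bibitem[KT09]{KT09} J. Kamnitzer, P. Tingley, \emph{A definition of the crystal commutor using Kashiwara's involution}, J. Algebraic Combin. 29 (2009).
\bibitem[Les18]{Les18} S. Leslie, \emph{Resonant Mirkovi\'c-Vilonen polytopes and formulas for highest-weight characters}, arXiv:1808.10508.
\bibitem[Lit94]{Lit94} P. Littelmann, \emph{A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras}, Invent. Math. 116 (1994).
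\bibitem[Lit98]{Lit98} P. Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups 3 (1998).
\bibitem[LP08]{LP08} C. Lenart, A. Postnikov, \emph{A combinatorial model for crystals of Kac-Moody algebras}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem[LS21]{LS21} C. Lenart, J. Sidoli, \emph{Relating three combinatorial formulas for type $A$ Whittaker functions}, arXiv:2109.12908.
\bibitem[MB13]{MB13} E. Mili\'cevi\'c (Beazley), \emph{The alcove walk model and matrix coefficients}, talk on joint work with B. Brubaker, Banff, October 2013.
\bibitem[McN11]{McN11} P. McNamara, \emph{Metaplectic Whittaker functions and crystal bases}, Duke Math. J. 156 (2011).
\bibitem[McN12]{McN12} P. McNamara, \emph{Principal series representations of metaplectic groups over local fields}, Progr. Math. 300 (2012).
\bibitem[McN16]{McN16} P. McNamara, \emph{The metaplectic Casselman-Shalika formula}, Trans. Amer. Math. Soc. 368 (2016).
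\bibitem[Nap21]{Nap21} S. Naprienko, \emph{Combinatorics of Iwahori Whittaker functions}, arXiv:2110.10377.
\bibitem[PP17]{PP17} M. Patnaik, A. Pusk\'as, \emph{On Iwahori-Whittaker functions for metaplectic groups}, arXiv:1509.01594.
\bibitem[PRS09]{PRS09} J. Parkinson, A. Ram, C. Schwer, \emph{Combinatorics in affine flag varieties}, J. Algebra 321 (2009).
\bibitem[Sai20]{Sai} J. Saied, \emph{A combinatorial formula for Sahi, Stokman, and Venkateswaran's generalization of Macdonald polynomials}, preprint, 2020.
\bibitem[Ste68]{Ste68} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.
\bibitem[Tok88]{Tok88} T. Tokuyama, \emph{A generating function of strict Gelfand patterns and some formulas on characters of general linear groups}, J. Math. Soc. Japan 40 (1988).
\end{thebibliography}

\end{document}
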